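\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\HH{\mathcal{H}}
\def\BB{\mathcal{B}}
\def\EE{\mathcal{E}}
\def\NN{\mathcal{N}}
\def\FF{\mathfrak{F}}
\def\TT{\mathsf{T}}
\def\PP{\mathsf{P}}
\def\sa{\mathsf{a}}
\def\ex{\mathbf{e}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Symmetry breaking and exponential clustering\\ in quasi-1D quantum Coulomb systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the electron gas, or quantum ``jellium'', in an infinite tube of compact cross-section. The particles are point charges, and are either fermions with spin or bosons. We prove that at every positive temperature, every density and every width, the Gibbs states converge to a limit which depends only on the position of the ends of the tube modulo one period. The limit breaks translation symmetry, and in it all observables cluster exponentially in operator norm. This establishes for quantum systems both the theorem of Aizenman, Jansen and Jung (2010) on classical tubes and the uniqueness and ergodicity which they conjectured. On the line it gives the decay of off-diagonal correlations that was left open by Jansen and Jung (2014). The proof uses no positivity of the path integral. It rests on a representation of $e^{-\beta H/2}$ as a matrix product whose transfer map is quasi-compact.
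\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns quantum particles of equal charge which repel each other by the Coulomb force and move in a uniform neutralizing background. The particles and their electric field are confined to a tube $\R\times\D$. Let $\lambda$ be the length of tube which holds one particle on average. Our main result is that at all positive temperatures and densities the thermodynamic limit produces a single periodic state, of minimal period $\lambda$, together with its translates, and that this state has a finite correlation length.

For classical jellium on the line, periodicity goes back to \cite{K,BL,AM}. In \cite{AGL} it was traced to the boundedness of the charge fluctuations. On a cylinder it was found at special temperatures in \cite{CFS,JLS}. Aizenman, Jansen and Jung \cite{AJJ} proved it for classical tubes at all temperatures and widths, for limits taken along subsequences. They conjectured that the limit is unique and ergodic, so that no symmetry is broken beyond the period $\lambda$.

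Much less is known about the quantum system. On the line, Brascamp and Lieb \cite{BL} proved periodicity at low density, and Jansen and Jung \cite{JJ} proved it for spinless fermions at all densities. In that case antisymmetry just forbids the Feynman--Kac paths to collide, so the weights are positive and the Krein--Rutman theorem applies. Even there, the absence of off-diagonal long-range order and the ergodicity of the quantum state were left open. In a tube the paths can pass each other, and the signs remain. The closest earlier result, due to Hirsch, Jansen and Jung \cite{HJJ}, is a large deviation principle for smeared charges with Boltzmann statistics.

The general theory of one-dimensional quantum systems does not cover the model. Araki's theorem \cite{A69} and its extensions to interactions of infinite range \cite{PP,KK} concern spin chains with bounded local terms. Suhov's results in the continuum \cite{Su} concern certain short-range systems on the line.

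The difficulty is that the fermionic partition function may be exponentially smaller than the integral of the absolute weights. An error which is exponentially small in the absolute sense therefore need not be negligible. We cut the tube into cells and write $e^{-\beta H/2}$ as a matrix product, in the sense of \cite{FNW}, with an infinite-dimensional ``memory''. Information travels far in two ways. The first is through long Brownian paths, whose Gaussian cost beats every exponential. The second is through the transverse modes of the Coulomb potential, which decay only exponentially. We carry these exactly in an auxiliary boson field, adapting a device of Kac \cite{Kac}, and bound their effect by the norm of the \emph{signed} transfer operator. This gives quasi-compactness. In place of the Perron--Frobenius theorem we then use a form of Landau's domain wall argument, based on bounded relative entropy as in \cite{A75,BLP}. The final reconstruction of the phase follows \cite{AM,AGL,AJJ}.

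The model is defined in Section~\ref{sec:model}. Section~\ref{sec:results} states the main results and the representation which enables them, Theorem~\ref{thm:transfer}. In Section~\ref{sec:cond} we derive the results from that theorem, whose proof occupies Sections~\ref{sec:construction}--\ref{sec:radius}. Section~\ref{sec:discussion} lists what remains open.

\section{Quantum jellium in a tube}\label{sec:model}

\subsection{The potential}

The cross-section $\D$ is a flat torus, a box, or a bounded connected domain with smooth boundary. It may have any dimension, and its volume is $W$. Points of the tube are written $z=(x,y)\in\R\times\D$. Let $0=E_0<E_1\le\cdots$ be the eigenvalues of the periodic or Neumann operator $-\Delta_\D$, with real orthonormal eigenfunctions $\varphi_i$. As in \cite{AJJ}, two charges $-q$ interact through $q^2$ times the Green function of the tube. This equals $-g|x-x'|+v(z,z')$, where
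\begin{equation}\label{eq:v}
g=\frac{q^2}{2W}>0,\qquad v(z,z')=q^2\sum_{i\ge1}\frac{e^{-\sqrt{E_i}\,|x-x'|}}{2\sqrt{E_i}}\,\varphi_i(y)\varphi_i(y') .
\end{equation}
Fix $\delta$ with $e^{-\sqrt{E_1}}<\delta<1$. We also allow $\D$ to be a point, with $W=1$, $v=0$ and $\delta=1/2$.

Weyl's law and the polynomial bounds on $\|\varphi_i\|_\infty$ give $\sum_i\|\varphi_i\|_\infty^2e^{-s\sqrt{E_i}}<\infty$ for all $s>0$. Also
\[
v(z,z')=q^2\int_0^\infty(4\pi s)^{-1/2}e^{-(x-x')^2/4s}\,\bigl(e^{s\Delta_\D}(y,y')-W^{-1}\bigr)\,ds ,
\]
and the heat kernel is positive. Hence $v$ is locally integrable, and
\begin{equation}\label{eq:vbounds}
v\ge-C\delta^{|x-x'|}\ \text{ everywhere},\qquad |v|\le C\delta^{|x-x'|}\ \text{ for }|x-x'|\ge\tfrac13 .
\end{equation}

\paragraph{Units and constants.} At background density $\rho$ the period is $\lambda=(\rho W)^{-1}$. We choose units with $\lambda=1$ and $\hbar^2/m=1$. Positive constants $C,c$ may depend on all parameters of the model and on the inverse temperature $\beta$, but not on the length of the tube.

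\subsection{The Gibbs states}

The neutral system in $[0,n]\times\D$ has $n$ particles. Its particle-excess function and its potential energy are \cite{AJJ}
\begin{equation}\label{eq:U}
K(x)=x-\#\{i:x_i\le x\},\qquad U=g\int_0^nK(x)^2dx+\sum_{i<j}v(z_i,z_j).
\end{equation}
The particles are fermions or bosons with finitely many spin states. The Hamiltonian $H_n=-\frac12\sum_i\Delta_i+U$ is defined as a form sum. Wave functions vanish at $x=0$ and $x=n$. If $\D$ has a boundary, they satisfy Dirichlet or Neumann conditions on it. Set
\[
Z_n=\Tr e^{-\beta H_n},\qquad \omega_n(A)=Z_n^{-1}\Tr\bigl(Ae^{-\beta H_n}\bigr),\qquad \Lambda=\limsup_{n\to\infty}Z_n^{1/n}.
\]
For $\theta\in[0,1)$, the translate of $\omega_{n_1+n_2}$ to the interval $[L_1,L_2]=[-n_1-\theta,\,n_2-\theta]$ is denoted $\omega^\theta_{n_1,n_2}$.

An \emph{observable in} a bounded interval $I$ is any bounded operator on the Fock space over $I\times\D$. For fermions these algebras are embedded in each other through the anticommutation relations, and each observable is the sum of an even and an odd part. For bosons we agree to call all observables even.

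We call $(k-1,k]\times\D$ the $k$th \emph{cell}. Let $\omega_*$ be a fixed smooth one-particle state, compactly supported in the middle third of a cell. Using a copy of it in each cell as a trial state gives $Z_n\ge e^{-Cn}$, so $\Lambda>0$.

\section{Statement of the main results}\label{sec:results}

\subsection{Uniqueness, clustering and symmetry breaking}

\begin{theorem}\label{thm:main}
For every $\beta>0$, $q\ne0$ and $\D$, and for either statistics, there are constants $C,\alpha>0$ and states $\omega^\theta$, $\theta\in[0,1)$, with the following properties.
\begin{enumerate}
\item For every observable $A$ in $[L_1+d,L_2-d]$,
\[
|\omega^\theta_{n_1,n_2}(A)-\omega^\theta(A)|\le Ce^{-\alpha d}\|A\| .
\]
\item For all observables $A,B$ in two intervals at distance $d$, whatever their lengths,
\[
|\omega^\theta(AB)-\omega^\theta(A)\,\omega^\theta(B)|\le Ce^{-\alpha d}\|A\|\,\|B\| .
\]
\item The state $\omega^0$ is invariant under integer shifts, and $\omega^\theta$ is its translate by $-\theta$. There is a measurable function $\Phi$ of the particle positions such that, for every $\theta$, $\Phi=e^{2\pi i\theta}$ almost surely in the state $\omega^\theta$.
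\end{enumerate}
\end{theorem}

The following consequences are immediate.

\begin{corollary}[The symmetry is broken exactly to $\lambda\Z$]\mbox{}
\begin{enumerate}
\item The state $\omega^\theta$ is invariant under the shift by $u$ if and only if $u\in\lambda\Z$. For any other $u$, the shifted and unshifted position distributions are mutually singular.
\item The state is mixing under the shift by $\lambda$. Thus for no $k\ge1$ is it a non-trivial mixture of states of period $k\lambda$.
\item For fermions, $|\omega^\theta(\psi^*(f)\psi(f'))|\le Ce^{-\alpha d}\|f\|_2\|f'\|_2$ if $f$ and $f'$ are supported over intervals at distance $d$. Here $\psi^*$ and $\psi$ are the creation and annihilation operators.
\end{enumerate}
\end{corollary}

\subsection{Tightness, and the transfer operator}

On the way we obtain the quantum analogue of the tightness bound of \cite{AJJ}.

\begin{theorem}[Tightness and surface free energy]\label{thm:tight}
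For all $n\ge1$, $x\in[0,n]$ and $\gamma>0$,
\[
c\,\Lambda^n\le Z_n\le C\Lambda^n,\qquad \omega_n\bigl(|K(x)|\ge\gamma\bigr)\le Ce^{-c\gamma^2}.
\]
\end{theorem}

Both theorems follow from a structural statement about $e^{-\beta H_n/2}$. The kernel of this operator is a wave function for two kinds of particles, created by $\psi^*$ and $\tilde\psi^*$, which in the Fermi case anticommute with each other. Let $\HH$ be the Fock space of both kinds over one cell. Ordering the cells from left to right identifies the Fock space over $n$ cells with $\HH^{\otimes n}$. The kernel then becomes a vector $G_n\in\HH^{\otimes n}$, whose overall sign is immaterial, and
\[
\langle G_n,AG_n\rangle=Z_n\,\omega_n(A)
\]
when the observable $A$ acts on the $\psi$-particles.

Let $\BB$ be a Hilbert space, the \emph{memory}, and let $\TT:\BB\to\HH\otimes\BB$ be bounded. We write $\TT_n:\BB\to\HH^{\otimes n}\otimes\BB$ for its $n$-fold iterate. Operators and functionals on $\BB$ act on the last factor. Define
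\[
d_n=\inf\{\|(1-Q)\TT_n\|:\ Q\text{ an orthogonal projection of finite rank on }\BB\}.
\]

\begin{theorem}[Transfer operator]\label{thm:transfer}
There are a Hilbert space $\BB$, carrying a parity and a commuting self-adjoint operator $\hat K$ with integer spectrum, even vectors $F_L,F_R\in\ker\hat K$, and a bounded operator $\TT:\BB\to\HH\otimes\BB$ such that:
\begin{enumerate}
\item[(a)] $G_n=\langle F_R|\,\TT_nF_L$ for all $n\ge1$.
\item[(b)] $\TT$ preserves the total parity, and $(N+\hat K)\TT=\TT(\hat K+1)$, where $N$ counts the $\psi$-particles in $\HH$. The operator $e^{c\hat K^2}\TT$ is bounded for some $c>0$.
\item[(c)] With $r=\lim\|\TT_n\|^{1/n}$, one has $\liminf d_n^{1/n}\le\delta r$.
\item[(d)] $r^2=\Lambda$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are proved in Section~\ref{sec:construction}, part (c) in Section~\ref{sec:compact}, and part (d) in Section~\ref{sec:radius}.

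\section{Conditional proof of Theorems~\ref{thm:main} and~\ref{thm:tight}}\label{sec:cond}

\subsection{The transfer map}

On the trace class of $\BB$, let $\EE(X)=\Tr_\HH(\TT X\TT^*)$.

\begin{lemma}\label{lem:spectral}
Suppose that $r>0$ and that (c) holds. Then there are $\vartheta<1$, a non-empty finite set of numbers $\zeta$ of modulus one, and non-zero operator-valued polynomials $P_\zeta$, such that in norm
\begin{equation}\label{eq:spectral}
r^{-2n}\EE^n=\sum_\zeta\zeta^nP_\zeta(n)+O(\vartheta^n).
\end{equation}
\end{lemma}

\begin{proof}
Since $\|\EE^n\|=\|\TT_n\|^2$, the spectral radius of $\EE$ is $r^2$. The map $X\mapsto Q\,\EE^n(X)\,Q$ has finite rank and differs from $\EE^n$ by at most $2\|(1-Q)\TT_n\|\,\|\TT_n\|$. So the spectral radius of $\EE$ modulo compact operators is at most $\delta r^2$. Beyond that radius the spectrum consists of isolated eigenvalues of finite algebraic multiplicity \cite{Nu}. Splitting off those of modulus $r^2$ gives \eqref{eq:spectral}.
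\end{proof}

We shall combine the lemma with the bound
\begin{equation}\label{eq:CS}
\bigl|\langle F_1',\EE^n(|F_1\rangle\langle F_2|)F_2'\rangle\bigr|\le\|\langle F_1'|\TT_nF_1\|\;\|\langle F_2'|\TT_nF_2\| .
\end{equation}

For the rest of this section we assume Theorem~\ref{thm:transfer}. We divide $\TT$ by $\sqrt\Lambda$, so that $r=1$, and put $\hat Z_n=Z_n/\Lambda^n$.

We may further assume that each of the two families
\begin{equation}\label{eq:families}
(\langle\Psi|\otimes1)\TT_kF_L,\qquad \TT_k^*(\Psi\otimes F_R)\qquad(k\ge0,\ \Psi\in\HH^{\otimes k})
\end{equation}
is total in $\BB$. Indeed, the closed span $\BB'$ of the first satisfies $\TT\BB'\subset\HH\otimes\BB'$, so we can restrict $\TT$ to it and project $F_R$. In the restricted system the orthogonal complement of the second family is invariant in the same sense. So we can compress $\TT$ to the closed span of that family and project $F_L$. In both steps the new $\TT_n$ is the compression of the old one, and (a) is preserved. The numbers $\|\TT_n\|$ and $d_n$ do not increase, and $r$ cannot decrease because of (a). Both subspaces are spanned by joint eigenvectors of $\hat K$ and the parity, so (b) is preserved as well.

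\subsection{Proof of Theorem~\ref{thm:tight}}

Let $p$ be the largest degree in \eqref{eq:spectral}. Then $\|\TT_n\|^2\le C(1+n)^p$, and $n^{-p}\hat Z_n$ is a trigonometric polynomial in $n$ plus $o(1)$.

This trigonometric polynomial is not zero. For $F$ and $F'$ from the first and second family in \eqref{eq:families} we have $\|\langle F'|\TT_nF\|^2\le C\hat Z_{n+k}$, with $C$ and $k$ depending on $F,F'$. So if $\hat Z_n=o(n^p)$, then \eqref{eq:CS} and totality would make all coefficients of $n^p$ in \eqref{eq:spectral} vanish. By almost periodicity we conclude that
\begin{equation}\label{eq:syndetic}
\hat Z_n\ge cn^p\quad\text{on a set of integers with bounded gaps.}
\end{equation}

By (b), multiplying $G_n$ by a function of $K(k)$ amounts to inserting that function of $\hat K$ after $k$ steps. Hence
\begin{equation}\label{eq:Kmoment}
\hat Z_n\,\omega_n\bigl(e^{2cK(k)^2}\bigr)\le Ck^pn^p\qquad(1\le k\le n).
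\end{equation}
Let $I_n=\omega_n(\sum_i\delta^{x_i})$, which by reflection equals $\omega_n(\sum_i\delta^{n-x_i})$. Cell $k$ holds $1+K(k-1)-K(k)$ particles, so \eqref{eq:Kmoment} gives $\hat Z_nI_n\le Cn^p$.

Consider the state $\nu_{n,m}=\omega_n\otimes\omega_*\otimes\omega_m$ on $n+1+m$ cells. We allow $m=0$, with $Z_0=1$ and $I_0=0$. The three pieces are neutral, so they interact only through $v$, at distances at least $1/3$. The relative entropy with respect to a Gibbs state is $\beta$ times the excess free energy. Thus \eqref{eq:vbounds} gives
\begin{equation}\label{eq:glue}
0\le S(\nu_{n,m}\,|\,\omega_{n+1+m})\le\ln\frac{\hat Z_{n+1+m}}{\hat Z_n\hat Z_m}+C(1+I_n)(1+I_m).
\end{equation}

Take $m=0$. If $\hat Z_n\ge cn^p$, then $I_n\le C/c$, and \eqref{eq:glue} gives $\hat Z_{n+1}\ge c'(n+1)^p$ with $c'$ depending only on $c$. So \eqref{eq:syndetic} extends to all $n$, and $\sup_nI_n<\infty$. Taking $m=n$ now gives $(2n+1)^p\ge cn^{2p}$, which forces $p=0$.

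This proves the bounds on $Z_n$. The tail bound follows from \eqref{eq:Kmoment}, because $K(k)-1\le K(x)\le K(k-1)+1$ in cell $k$. \qed

\medskip
We have also shown that
\begin{equation}\label{eq:three}
\sup_n\|\TT_n\|<\infty,\qquad \EE^n=\sum_\zeta\zeta^nP_\zeta+O(\vartheta^n),\qquad S(\nu_{n,m}\,|\,\omega_{n+1+m})\le C .
\end{equation}

\subsection{Absence of domain walls}

For an even observable $A$ on $s$ consecutive cells, let $\EE_A(X)=\Tr_{\HH^{\otimes s}}(A\,\TT_sX\TT_s^*)$. Then $\|\EE_A\|\le C\|A\|$, with $C$ independent of $s$. Suppose the tube consists of $a$ cells, the support of $A$, $d$ cells, the support of $B$, and $b$ cells, in this order. Then
\begin{equation}\label{eq:chain}
\hat Z_n\,\omega_n(AB)=\bigl\langle F_R,\ \EE^b\,\EE_B\,\EE^d\,\EE_A\,\EE^a\bigl(|F_L\rangle\langle F_L|\bigr)F_R\bigr\rangle ,
\end{equation}
and similarly for a single observable.

The same formula and bounds hold in two more cases. A bounded function of $K$ on one cell is a function of the positions in that cell and of $\hat K$ after it, and can be inserted as such. If $A$ and $B$ are both odd, then $AB$ contains the parity of the $d$ intermediate cells. By (b) this equals the product of the parities of the memory before and after those cells, and we include these two factors in $\EE_A$ and $\EE_B$.

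\begin{lemma}\label{lem:walls}
Let $A$ be an even observable, or a bounded function of $K$ on one cell, and let $A_k$ be its translate by $k$. For $|u|=1$ and an interval $J\subset\Z$, put $A_J=|J|^{-1}\sum_{k\in J}u^kA_k$. There is a number $\bar A(u)$, which is zero unless $u=1$, such that
\[
\omega_n\bigl(|A_J-\bar A(u)|^2\bigr)\to0\qquad\text{as }|J|\to\infty ,
\]
uniformly over all $n$ and $J$ for which $A_J$ is supported in $[0,n]$. Here $|X|^2=X^*X$.
\end{lemma}

\begin{proof}
Let $k<l$. By \eqref{eq:three} and \eqref{eq:chain}, $u^{l-k}\omega_n(A_k^*A_l)$ is a linear combination of characters of $(k,l)\in\Z^2$, up to an error $O(\vartheta^{\min(k,\,l-k,\,n-l)})$. The characters come from a fixed finite set. The coefficients are bounded and depend only on $n$. Let $c_n$ be the coefficient of the trivial character.

Suppose that $J$ lies to the left of $J'$ and that both lengths tend to infinity. The average of our expression over $J\times J'$ is $c_n+o(1)$. So are its averages over the triangles $\{k<l\}$ in $J\times J$ and in $J'\times J'$. Exchanging $k$ and $l$ gives the complex conjugate. Therefore, uniformly,
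\[
\omega_n\bigl(|A_J-A_{J'}|^2\bigr)=\operatorname{Re}c_n+\operatorname{Re}c_n-2\operatorname{Re}c_n+o(1)\to0 .
\]

For bounded $X\ge0$ and $s>0$, the Gibbs variational principle and the Golden--Thompson inequality give $s\,\nu(X)\le S(\nu|\omega)+\ln\omega(e^{sX})$. Since the entropy in \eqref{eq:three} is bounded and $s$ is arbitrary, the last convergence also holds in the states $\nu_{n,m}$. We apply it with $J$ in the first piece and $J'+n+1$ in the last. As $\nu_{n,m}$ is a product state,
\[
\omega_n\bigl(|A_J-\omega_n(A_J)|^2\bigr)+\omega_m\bigl(|A_{J'}-\omega_m(A_{J'})|^2\bigr)+\bigl|\omega_n(A_J)-u^{n+1}\omega_m(A_{J'})\bigr|^2\to0 .
\]
Comparing two choices of $(m,J')$ with the same $(n,J)$ shows that $\omega_m(A_{J'})$ has a limit $\bar A(u)$ as $|J'|\to\infty$. Then $(1-u^{n+1})\bar A(u)\to0$ as $n\to\infty$, so $\bar A(u)=0$ unless $u=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

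For the first two parts we may take $\theta=0$ and enlarge all supports to unions of cells.

\medskip\noindent\textbf{Convergence.}
Odd observables have expectation zero. Let $A$ be even, and let $\omega_{(a,b)}(A)$ be its expectation when there are $a$ cells to its left and $b$ to its right. Then
\begin{equation}\label{eq:onepoint}
\hat Z_n\,\omega_{(a,b)}(A)=\sum_{\zeta,\zeta'}c_{\zeta\zeta'}(A)\,\zeta^a\zeta'^{\,b}+O\bigl(\|A\|\vartheta^{\min(a,b)}\bigr).
\end{equation}
At fixed $n$, the main term divided by $\hat Z_n$ has the form $\sum_uc_n(u)u^{-a}$. The coefficients are bounded, and $u$ ranges over a fixed finite set containing $1$. Lemma~\ref{lem:walls}, with $J$ as large as possible, gives $c_n(u)\to\bar A(u)$. Hence $\omega_{(a,b)}(A)$ converges to $\omega^0(A):=\bar A(1)$ as $a,b\to\infty$.

Now apply \eqref{eq:onepoint} to $A-\omega^0(A)$. The main term is a trigonometric polynomial which tends to zero as $a,b\to\infty$, so it vanishes identically. What remains is part 1. Invariance under integer shifts follows, since the limit does not depend on how $a$ and $b$ grow.

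\medskip\noindent\textbf{Clustering.}
We may assume that $A$ and $B$ have the same parity, that $A$ is on the left, and that $\omega^0(B)=0$. Let $B_d$ be the translate of $B$ which lies $d$ cells from $A$. In \eqref{eq:chain} let $a=b\to\infty$ along a sequence with $\zeta^a\to1$ for all $\zeta$. Then $\hat Z_n$ tends to a trigonometric polynomial $\hat z(d)\ge c$, and
\[
\hat z(d)\,\omega^0(AB_d)=\sum_\zeta c_\zeta\,\zeta^d+O\bigl(\|A\|\|B\|\vartheta^d\bigr).
\]
For every $u$ we have $\omega^0(|B_J|^2)\to0$ as $|J|\to\infty$. For even $B$ this is Lemma~\ref{lem:walls}. For odd $B$ distant translates anticommute, so $\|B_J^*B_J+B_JB_J^*\|=O(1/|J|)$. By the Cauchy--Schwarz inequality, the Ces\`aro means in $d$ of $u^d\omega^0(AB_d)$ tend to zero for every $u$. The same then holds for $u^d\hat z(d)\omega^0(AB_d)$. So all $c_\zeta$ vanish, which is part 2.

\medskip\noindent\textbf{Reconstruction of the phase.}
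Apply Lemma~\ref{lem:walls} with $u=1$ to the cell average of $K$, truncated to $[-\gamma,\gamma]$. The reflection $x\mapsto n-x$ preserves $\omega_n$ and reverses the sign of $K$, so $\bar A(1)=0$. Theorem~\ref{thm:tight} allows us to remove the truncation and to add fractions of cells. We obtain $\eps(R)\to0$ such that
\[
\omega^\theta_{n_1,n_2}\Bigl(\Bigl|\frac1R\int_0^RK(x)\,dx\Bigr|\Bigr)\le\eps(R)\qquad\text{whenever }[0,R]\subset[L_1,L_2].
\]
Here $K$ is measured from $L_1$, so $K(0)\in\theta+\Z$. As in \cite{AJJ}, the quantity
\[
\phi_R:=\sum_{0<x_i\le R}\Bigl(1-\frac{x_i}R\Bigr)-\frac R2\ =\ K(0)-\frac1R\int_0^RK(x)\,dx
\]
depends only on the positions in $[0,R]$. Hence $\omega^\theta(|e^{2\pi i\phi_R}-e^{2\pi i\theta}|)\le2\pi\eps(R)$.

By part 1, $\omega^\theta$ is locally a norm limit of normal states, so it defines a point process. Choose $R_k$ with $\sum_k\eps(R_k)<\infty$. By the Borel--Cantelli lemma, $\Phi=\lim_ke^{2\pi i\phi_{R_k}}$ has the property stated in part 3. \qed

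\section{Construction of the transfer operator}\label{sec:construction}

\subsection{Paths}

Put $t=\beta/2$. Let $\mu$ be the Wiener measure on paths $w:[0,t]\to\R\times\D$, with Lebesgue-distributed starting point and a constant spin label. The paths are reflected or killed at the lateral boundary, if there is one. Let $a(w)\le b(w)$ be the leftmost and rightmost cells visited by $w$, and call $\ell(w)=b(w)-a(w)$ its \emph{extent}. For some $c_0>0$,
\begin{equation}\label{eq:gauss}
\mu\bigl(a(w)=k,\ \ell(w)=\ell\bigr)\le Ce^{-3c_0\ell^2}.
\end{equation}

On finite sets $\eta$ of paths we use the measure $d\eta=\bigoplus_s\mu^{\otimes s}/s!$, and we put
\[
\Pi(\eta)=\prod_{w\in\eta}\psi^*(w(0))\,\tilde\psi^*(w(t)).
\]
The factors are even and commute with each other. The Feynman--Kac formula \cite{Gi,Si} reads
\begin{equation}\label{eq:FK}
G_n=\int d\eta\ \exp\Bigl(-\int_0^tU(\eta(\tau))\,d\tau\Bigr)\,\Pi(\eta)\,\Omega ,
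\end{equation}
where $\Omega$ is the vacuum and $\eta$ ranges over sets of $n$ paths which stay in the cells $1,\dots,n$. All fermionic signs are contained in $\Pi$.

Such integrals are defined by first integrating over the bridges with given endpoints. Suppose $F$ is supported on sets of $s$ paths, and its values are Fock vectors with at most $N$ particles of each kind. Then
\begin{equation}\label{eq:pair}
\Bigl\|\int d\eta\ \Pi(\eta)F(\eta)\Bigr\|\le\bigl(C(N+s)\bigr)^s\,\|F\|_{L^2(d\eta)} .
\end{equation}
Indeed, the heat kernel at time $t$ is bounded. By the Cauchy--Schwarz inequality, the integration over bridges therefore maps $L^2(\mu^{\otimes s})$ to $L^2$ of the endpoints with norm at most $C^s$. Each of the $2s$ creation maps $f\otimes\Psi\mapsto\psi^*(f)\Psi$ or $\tilde\psi^*(f)\Psi$ has norm at most $\sqrt{N+s}$.

\subsection{The energy as a product over cells}

At a given time $\tau$, let $n_p$ be the number of particles in cell $p$.

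\paragraph{Pairs in distant cells.}
For $z$ in cell $p$ define vectors in $\ell^2$ by
\[
f^0(z)_i=\frac{q\,\varphi_i(y)}{(4E_i)^{1/4}}\,e^{-\sqrt{E_i}(p-x+1/2)},\qquad
h^0(z)_i=\frac{q\,\varphi_i(y)}{(4E_i)^{1/4}}\,e^{-\sqrt{E_i}(x-p+3/2)} .
\]
Their norms are bounded uniformly in $z$. Let $D_0=\operatorname{diag}(e^{-\sqrt{E_i}})$. On $\ell^2\oplus\ell^2$ set
\[
D(\xi_1,\xi_2)=(0,\ \eps_0\xi_1+D_0\xi_2),\qquad f=(f^0/\eps_0,\,0),\qquad h=(0,\,h^0),
\]
with $\eps_0>0$ so small that $\|D\|\le\delta$. Let $z$ lie in cell $p$ and $z'$ in cell $p'>p$. By \eqref{eq:v}, $\langle h(z'),D^{p'-p-1}f(z)\rangle$ equals $v(z,z')$ if $p'\ge p+2$, and it is zero if $p'=p+1$.

Let $f_p(\tau)$ and $h_p(\tau)$ be the sums of $f$ and $h$ over the particles which are in cell $p$ at time $\tau$. They belong to $L^2([0,t];\ell^2\oplus\ell^2)$, with squared norms at most $C\int n_p^2\,d\tau$. Let $\FF$ be the boson Fock space over this $L^2$ space, with number operator $\NN$ and second quantization $\Gamma$. (If $\D$ is a point, $\FF=\mathbb C$.) The exponential vectors $\ex(\xi)$ with $\xi$ real are total, and $\langle\ex(\xi'),\ex(\xi)\rangle=e^{\langle\xi',\xi\rangle}$. Define
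\[
Y_p\,\ex(\xi)=e^{\langle h_p,\xi\rangle}\,\ex(D\xi-f_p).
\]
Then
\[
\langle\ex(0),Y_n\cdots Y_1\ex(0)\rangle=\exp\Bigl(-\sum_{p<p'}\langle h_{p'},D^{p'-p-1}f_p\rangle\Bigr).
\]
This is the part of the weight in \eqref{eq:FK} which comes from $v$ for pairs whose cells differ by at least two.

For $0<s<1$ the map
\begin{equation}\label{eq:split}
\mathsf J_s\,\ex(\xi)=\ex(s\xi)\otimes\ex\bigl(\sqrt{1-s^2}\,\xi\bigr)
\end{equation}
is an isometry. Pairing the second factor with $\ex(h/\sqrt{1-s^2})$ shows that $R_h\ex(\xi)=e^{\langle h,\xi\rangle}\ex(s\xi)$ has norm at most $\exp\bigl(\|h\|^2/(2-2s^2)\bigr)$. Fix $\varrho>1$ with $s:=\varrho\sqrt\delta<1$. On exponential vectors one checks that $\varrho^\NN Y_p\,\varrho^\NN=R_{-\varrho f_p}^*\Gamma(D/\delta)R_{\varrho h_p}$. Hence, for some $C_1$,
\begin{equation}\label{eq:Y}
\|\varrho^\NN Y_p\,\varrho^\NN\|\le\exp\Bigl(C_1\int_0^tn_p^2\,d\tau\Bigr).
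\end{equation}

\paragraph{The remaining terms.}
Let $v_p$ be the sum of $v$ over the pairs inside cell $p$ and the pairs between cells $p-1$ and $p$. By \eqref{eq:vbounds}, $v_p\ge-C_2(n_{p-1}^2+n_p^2)$. With $C_3=4(C_1+2C_2)$, put
\[
u_p=g\int_{p-1}^pK^2dx+v_p+\chi_{p-1}-\chi_p,\qquad \chi_p=C_3K(p)|K(p)|+C_2n_p^2 .
\]
The $\chi$ terms telescope in the sum over $p$. They are included in order to have
\begin{equation}\label{eq:local}
u_p\ge\frac g2\int_{p-1}^pK^2dx+C_1n_p^2-C .
\end{equation}
To check this, note first that $v_p+C_2(n_{p-1}^2-n_p^2)\ge-2C_2n_p^2$. If $n_p\ge1$, then $K(p-1)-K(p)=n_p-1\ge0$, so $K|K|$ decreases across the cell by at least $(n_p-1)^2/2\ge n_p^2/4-1/2$. If $n_p=0$, then $K|K|$ increases by $2\int_{p-1}^p|K|$, and $2C_3|K|\le gK^2/2+C$.

We call $X_p=\exp(-\int_0^tu_p\,d\tau)\,Y_p$ the \emph{vertex} of cell $p$.

\subsection{Labels}

Let $\eta_k$ be the set of paths with $a(w)=k$, and let $S_k$ be the multiset of their extents. The \emph{label} after cell $k$ is $\sigma_k=(\kappa_k,O_k)$, where
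\[
\kappa_k=k-\#\{w:a(w)\le k\},\qquad O_k=\{b(w)-k:\ a(w)\le k\le b(w)\},
\]
the latter as a multiset. Labels obey the recursion
\begin{equation}\label{eq:recursion}
\kappa_k=\kappa_{k-1}+1-|S_k|,\qquad O_k=\{i-1:\ i\in O_{k-1},\ i\ge1\}\cup S_k .
\end{equation}
In particular two consecutive labels determine $S_k$. Let $\Sigma$ be the countable set of labels which can be reached from $\sigma_\circ=(0,\emptyset)$. From each of them one can return to $\sigma_\circ$: take $S=\emptyset$ until $O=\emptyset$ and $\kappa\ge0$, then take $\kappa+2$ paths of extent zero, and then $S=\emptyset$ once more. For $\sigma=(\kappa,O)$ put
\[
j(\sigma)=1+\max(O\cup\{0\}),\quad e(\sigma)=\dist\bigl(0,[\kappa,\kappa+|O|]\bigr),\quad |\sigma|=\kappa^2+|O|^2+j(\sigma).
\]

In cell $p$ we have $\kappa_p-1\le K\le\kappa_p+|O_p|$ at all times, and so $|K|\ge e(\sigma_p)-1$. Together with \eqref{eq:Y} and \eqref{eq:local} this gives, for $c_1=gt/4$,
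\begin{equation}\label{eq:X}
\|\varrho^\NN X_p\,\varrho^\NN\|\le C\exp\bigl(-c_1e(\sigma_p)^2\bigr).
\end{equation}
The next lemma shows that this gain and \eqref{eq:gauss} together control the labels.

\begin{lemma}\label{lem:labels}
For any $n$ paths in the cells $1,\dots,n$,
\[
\sum_{k=1}^n|\sigma_k|\le C\Bigl(n+\sum_{k=1}^ne(\sigma_k)^2+\sum_w\ell(w)^2\Bigr).
\]
\end{lemma}

\begin{proof}
For integers $1\le x_1\le\dots\le x_n\le n+1$ let $K^x_k=k-\#\{i:x_i\le k\}$. A discrete form of Baxter's identity \cite{Ba} is
\begin{equation}\label{eq:baxter}
\sum_{k=1}^n(K^x_k)^2=\sum_{i=1}^n(x_i-i)^2 .
\end{equation}
Both sides equal the sum of $|2(k-i)+1|$ over the pairs $(i,k)$ for which exactly one of $i$ and $x_i$ is at most $k$.

Let $a_i$ and $b_i$ be the increasing rearrangements of the numbers $a(w)$ and $b(w)+1$. Then $a_i<b_i$ and $\sum(b_i-a_i)^2\le\sum(\ell(w)+1)^2$. Also $K^a_k=\kappa_k$ and $K^b_k=\kappa_k+|O_k|$. Let $x_i$ be the median of $a_i,i,b_i$. Since all three sequences are monotone, $K^x_k$ is the median of $K^a_k,0,K^b_k$. Thus $|K^x_k|=e(\sigma_k)$.

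Both $|a_i-i|$ and $|b_i-i|$ are at most $|x_i-i|+b_i-a_i$. Applying \eqref{eq:baxter} to the three sequences $a,b,x$ gives the required bound on $\sum(\kappa_k^2+|O_k|^2)$. Finally, $j(\sigma_k)\le1+\sum_{i\in O_k}i$, so $\sum_kj(\sigma_k)\le n+\sum\ell(w)^2$.
\end{proof}

\subsection{One step}

At step $k$ we integrate out $\eta_k$ and release the particles of cell $k$. Before doing so we must apply every vertex which depends on $\eta_k$. After step $k$, with $j=j(\sigma_k)$, exactly the vertices with $p\le k+j$ will have been applied. The memory consists of the resulting function of $\eta_{k+1},\dots,\eta_{k+j}$, the particles already created in later cells, and the field.

To be precise, let $\sigma=(\kappa,O)$ be the label after cell $k$, and let $j=j(\sigma)$. Let $\HH_O$ be the subspace of the Fock space of the cells $k+1,\dots,k+j$ defined by the following condition. For each $i\ge1$, the cells from $k+i$ onward hold at most $\#\{i'\in O:i'\ge i\}$ particles of each kind. Let $\mathbb P$ be the Poisson law of the sets $\eta_p$ with intensity $e^{2c_0\ell(w)^2}\mu(dw)$, which has finite mass in each cell by \eqref{eq:gauss}. We define $\BB_\sigma$ as the space of functions $F(\eta_{k+1},\dots,\eta_{k+j})\in\HH_O\otimes\FF$ with finite norm
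\[
\|F\|_\sigma^2=\int\|F(\eta_{k+1},\dots,\eta_{k+j})\|^2\prod_{p=k+1}^{k+j}e^{2c_1e(\sigma_p)^2}\,\mathbb P(d\eta_p).
\]
Here $\sigma_p$ is computed from $\sigma$ by \eqref{eq:recursion}. The spaces for different $k$ are identified by translation.

Suppose that step $k$ leads from $\sigma$ to $\sigma'=(\kappa',O')$ with $S_k=S$. Write $j=j(\sigma)$ and $j'=j(\sigma')$, so that $j'\ge j-1$. Define $\TT_{\sigma'\sigma}:\BB_\sigma\to\HH\otimes\BB_{\sigma'}$ by
\begin{equation}\label{eq:step}
\TT_{\sigma'\sigma}F=\int_{\{S_k=S\}}d\eta_k\ \Pi(\eta_k)\,X_{k+j'}\cdots X_{k+j}\,F(\eta_k,\dots,\eta_{k-1+j}).
\end{equation}
The product of vertices is empty if $j'=j-1$. New cells start in the vacuum, and the factor $\HH$ is cell $k$.

This is well defined. A path with $a(w)<k$ has $b(w)\le k+j-2$, so for $p\ge k+j$ it stays to the left of the cells $p-1$ and $p$. Thus $X_p$ is a function of $\kappa_{k-1}$ and $\eta_k,\dots,\eta_p$ only. By \eqref{eq:recursion}, the constraint defining $\HH_O$ is preserved.

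The number of vertices in \eqref{eq:step} is at most $1+\sum_{\ell\in S}\ell$. By \eqref{eq:X}, each compensates the new weight which its cell contributes to the norm. The weight of cell $k$ is dropped, which gains $e^{-c_1e(\sigma')^2}$. Passing from $\mathbb P$ to $d\eta_k$ gains $\exp(-c_0\sum_S\ell^2)$. In \eqref{eq:pair} we have $N+s\le|O'|$. Altogether
\begin{equation}\label{eq:a}
\|\TT_{\sigma'\sigma}\|\le\sa(\sigma',\sigma):=C^{1+|S|+\sum_S\ell}\;|O'|^{|S|}\,\exp\Bigl(-c_0\sum_S\ell^2-c_1e(\sigma')^2\Bigr).
\end{equation}
If the step contains a vertex, the same bound holds for $\varrho^\NN\TT_{\sigma'\sigma}\varrho^\NN$. Otherwise $\TT_{\sigma'\sigma}$ commutes with $\NN$. We set $\sa=0$ for transitions which \eqref{eq:recursion} does not allow.

\subsection{Proof of Theorem~\ref{thm:transfer}(a) and (b)}

To leave room for later estimates, define
\begin{equation}\label{eq:boost}
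\tilde\sa(\sigma',\sigma)=\sa(\sigma',\sigma)\exp\Bigl(c_2\bigl(|\sigma|+|\sigma'|+\textstyle\sum_S\ell^2\bigr)\Bigr).
\end{equation}
A sequence of $n$ steps from $\sigma_\circ$ to $\sigma_\circ$ describes $n$ paths in $n$ cells. For every $\eps>0$ we have $|O'|^{|S|}\le C_\eps e^{\eps|O'|^2}$ and $C^\ell\le C_\eps e^{\eps\ell^2}$. So if $c_2>0$ is small, Lemma~\ref{lem:labels} bounds the product of $\tilde\sa$ along the sequence by $C^n\exp(-\frac{c_0}2\sum_w\ell(w)^2)$. There are at most $4^n$ choices for the numbers $|S_k|$. Summing also over the extents gives
\[
\tilde\sa^n(\sigma_\circ,\sigma_\circ)\le(M/2)^n
\]
for some $M\ge2$. Since all labels communicate with $\sigma_\circ$, the sums
\[
\mathsf u(\sigma)=\sum_{n\ge0}M^{-n}\tilde\sa^n(\sigma,\sigma_\circ),\qquad \mathsf v(\sigma)=\sum_{n\ge0}M^{-n}\tilde\sa^n(\sigma_\circ,\sigma)
\]
are positive and finite. They satisfy $\tilde\sa\,\mathsf u\le M\mathsf u$ and $\tilde\sa^{\top}\mathsf v\le M\mathsf v$. By the Schur test, $\tilde\sa$ has norm at most $M$ on $\ell^2(\Sigma,\mathsf v/\mathsf u)$.

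Let $\BB=\bigoplus_\sigma\BB_\sigma$, with squared norm $\sum_\sigma\|F_\sigma\|^2_\sigma\,\mathsf v(\sigma)/\mathsf u(\sigma)$, and let $\TT$ have the blocks \eqref{eq:step}. Any operator whose blocks are bounded in norm by $\tilde\sa$ has norm at most $M$. In particular $\|\TT\|\le M$.

Let $\hat K$ be $\kappa$ plus the number of $\psi$-particles in $\HH_O$, and let the parity be that of $\HH_O$. Each path creates one particle of each kind, which gives the two conservation laws in (b). Since $\hat K^2\le2|\sigma|$ on $\BB_\sigma$, we also have $\|e^{c_2\hat K^2/2}\TT\|\le M$.

Let $F_L(\eta_1)=\Omega\otimes X_1\ex(0)$, with $K(0)=n_0=0$. It lies in $\BB_{\sigma_\circ}$ by \eqref{eq:X}. To define $\langle F_R|$, apply one more step and take the component with label $(1,\emptyset)$. Evaluate it at the empty set of paths, and pair the result with the vacuum and with $\ex(0)$. This functional is bounded, and $F_R$ is even and lies in $\ker\hat K$.

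The condition $\sigma_{n+1}=(1,\emptyset)$ says exactly that there are $n$ paths and that they all stay in the cells $1,\dots,n$. For such paths $\langle\ex(0),X_{n+2}\cdots X_1\ex(0)\rangle$ is the weight in \eqref{eq:FK}, times a constant which comes from the two empty cells. We absorb the constant in $F_R$ and obtain (a). \qed

\section{Quasi-compactness}\label{sec:compact}

We now prove Theorem~\ref{thm:transfer}(c). Note that $r^2\ge\Lambda>0$ by (a). Let $L$ be a large integer and let $m\ge3L$.

\paragraph{Removing long paths.}
Let $\PP_k$ be the part of $\TT_k$ in which all the labels $\sigma_0,\dots,\sigma_k$ belong to the finite set $\{\sigma:j(\sigma)\le L,\ |\sigma|\le L^2\}$. Consider any other sequence of $k\ge L$ steps. Either some $|\sigma_i|$ exceeds $L^2$, or some $S_i$ contains an extent $\ell\ge L$, or $j(\sigma_0)>L$. In the last case $j(\sigma_i)>L-i$ for all $i\le L$. In each case \eqref{eq:boost} gives $\prod\sa\le e^{-c_2L^2/2}\prod\tilde\sa$. Hence
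\begin{equation}\label{eq:trunc}
\|\TT_k-\PP_k\|\le M^ke^{-c_2L^2/2}\qquad(k\ge L).
\end{equation}

\paragraph{Cutting the field.}
Split $\PP_m$ into at most $L^2$ pieces according to the initial and final values $j,j'$. A piece $\mathsf Y$ contains exactly $m+j'-j$ vertices. For fixed paths their product has the form
\begin{equation}\label{eq:through}
\ex(\xi)\longmapsto \text{const}\cdot e^{\langle h,\xi\rangle}\,\ex(D'\xi-f),\qquad D'=D^{m+j'-j},
\end{equation}
for some vectors $h$ and $f$. The operator $D'$ does not depend on the paths. Let $\mathsf Y^\circ$ be obtained by deleting $D'\xi$ in \eqref{eq:through}, and let $\PP_m^\circ$ be the sum of these operators. Between $\ex(\xi')$ and $\ex(\xi)$, the deletion multiplies the matrix element by $e^{-\langle\xi',D'\xi\rangle}$.

Take $\mathsf J=\mathsf J_{1/\varrho}$ from \eqref{eq:split}, $b=1-\varrho^{-2}$, and $\tilde{\mathsf Y}=\varrho^\NN\mathsf Y\varrho^\NN$. Comparing matrix elements between exponential vectors gives
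\[
\mathsf Y=\mathsf J^*\bigl(\tilde{\mathsf Y}\otimes\Gamma(0)\bigr)\mathsf J,\qquad
\mathsf Y^\circ=\mathsf J^*\bigl(\tilde{\mathsf Y}\otimes\Gamma(-D'/b)\bigr)\mathsf J .
\]
For large $L$ we have $\|D'\|\le\delta^{m-L}\le b$. Then $\|\Gamma(-D'/b)-\Gamma(0)\|\le\delta^{m-L}/b$.

Each term of $\PP_L$ contains at least one vertex. By the remark after \eqref{eq:a}, both $\varrho^\NN\PP_L$ and $\PP_L\varrho^\NN$ have norm at most $M^L$. Writing $\PP_m=\PP_L\PP_{m-2L}\PP_L$, we conclude that
\begin{equation}\label{eq:cut}
\|\PP_m-\PP_m^\circ\|\le CL^2\,\delta^{m-L}M^{2L}\,\|\PP_{m-2L}\| .
\end{equation}
The last factor is an operator norm, and so it retains all fermionic cancellations.

\paragraph{Compactness of what is left.}
Let $n=m+4L$ and $\mathsf C=\PP_{2L}\PP_m^\circ\PP_{2L}$. We claim that $\|(1-Q)\mathsf C\|\to0$ along any sequence of finite-rank projections $Q$ which increases to the identity of the separable space $\BB$.

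There are finitely many label sequences, so we may fix one. Constants in this argument may depend on it. Group the variables as
\[
\eta'=(\eta_1,\dots,\eta_L),\quad \eta''=(\eta_{L+1},\dots,\eta_{n-L}),\quad \eta'''=(\eta_{n-L+1},\dots,\eta_{n+j(\sigma_n)}).
\]
The input $F$ depends only on $\eta'$, and its particles are in the first $L$ cells. A vertex applied at step $k$ depends only on $\eta_k,\dots,\eta_{k+L}$. So the vertices of the three consecutive factors of $\mathsf C$ depend on $(\eta',\eta'')$, on $\eta''$, and on $(\eta'',\eta''')$, respectively.

For fixed paths, the middle factor acts on $\FF$ as an operator of rank one whose range depends only on $\eta''$. Before the particles are created, the integrand therefore has the product form
\[
\tilde F(\eta',\eta'')\otimes\Theta(\eta'',\eta''').
\]
Here $\Theta$ takes values in $\FF$ and does not depend on $F$. The function $\tilde F$ takes values in the Fock space of the first $L$ cells. Since the numbers of paths in $\eta'$ and $\eta''$ are fixed and $u_p\ge-C$, we have $\|\tilde F(\cdot,\eta'')\|_{L^2}\le C\|F\|$ uniformly in $\eta''$.

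The operators $\Pi(\eta_k)$ commute, so we may first integrate $\Theta$ over $\eta_{n-L+1},\dots,\eta_n$. This gives a vector $R(\eta'')\in\HH^{\otimes L}\otimes\BB_{\sigma_n}$, which is bounded uniformly in $\eta''$ by \eqref{eq:pair} and \eqref{eq:X}. The paths in $\eta'$ and $\eta''$ have extent less than $L$, so they create particles only in the cells $1,\dots,n$. The remaining integration thus commutes with $Q$, and it is bounded by \eqref{eq:pair}. For the chosen label sequence we get
\[
\|(1-Q)\mathsf CF\|^2\le C\|F\|^2\int\|(1-Q)R(\eta'')\|^2\,d\eta'' .
\]
The measure is finite, and the claim follows by dominated convergence.

\paragraph{Conclusion.}
The claim gives $d_n\le\|\TT_n-\mathsf C\|$. By \eqref{eq:trunc} and \eqref{eq:cut},
\[
d_{m+4L}\le CL^2M^{6L}\Bigl(\delta^{m-L}\|\TT_{m-2L}\|+M^me^{-c_2L^2/2}\Bigr).
\]
Take $m=kL$ and let $L\to\infty$. The last term is smaller than any exponential, so $\liminf d_n^{1/n}\le(M^6\delta^{k-1}r^{k-2})^{1/(k+4)}$. Letting $k\to\infty$ proves (c). \qed

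\section{The spectral radius}\label{sec:radius}

It remains to prove Theorem~\ref{thm:transfer}(d), that is, to rule out states of the memory which grow faster than the physical partition function. We use two elementary lemmas.

\begin{lemma}\label{lem:holder}
Consider a fixed number of particles in a segment of the tube, with kinetic energy $H^0$. Let $U_\tau\ge U_*$, $\tau\in[0,t]$, be measurable symmetric potentials, with $U_*$ bounded below and locally integrable. Define $G[U]$ by \eqref{eq:FK} with the time-dependent potential $U_\tau$. Then $\|G[U]\|^2\le\Tr e^{-\beta(H^0+U_*)}$, where the trace is over the fermionic or bosonic space.
\end{lemma}

\begin{proof}
The right side is $\|G[U_*]\|^2$. Suppose first that the potentials are bounded and continuous. Replace the time integral by a midpoint sum with $k$ terms of length $s=t/k$. Then $G[U]$ becomes the kernel of a product of $k$ operators
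\[
0\le e^{-sH^0/2}e^{-sU_\tau}e^{-sH^0/2}\le e^{-sH^0/2}e^{-sU_*}e^{-sH^0/2}=:B .
\]
By H\"older's inequality for Schatten norms, the Hilbert--Schmidt norm of the product is at most $\|B\|_{2k}^k=\|B^k\|_2$. As $k\to\infty$ both kernels converge in $L^2$, by \eqref{eq:pair} and dominated convergence. The same convergence argument extends the inequality to bounded potentials by mollification, and then to general ones by truncation.
\end{proof}

\begin{lemma}\label{lem:weighted}
On an interval with integer endpoints, let $K$ have slope one and a unit downward jump at each point $x_i$. For every $\eps>0$ and $x\in\R$,
\[
\sum_i\delta^{|x_i-x|}\le\eps\int K^2+C_\eps ,
\]
where $C_\eps$ depends on the two end values of $K$, but not on $x$ or on the length.
\end{lemma}

\begin{proof}
Cell $p$ holds at most $1+|K(p-1)|+|K(p)|$ points. At interior integers $|K(p)|\le1+\int_{p-1}^{p+1}|K|$, because $K$ increases at rate at most one. Now use $|K|\le\eps'K^2+1/\eps'$ and sum the geometric weights.
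\end{proof}

Call $F\in\BB_\sigma$ \emph{simple} if $F=\phi\cdot\Psi\otimes\ex(\xi)$ with the following properties. The scalar function $\phi$ is bounded and is supported on one choice of the multisets $S_p$. The vector $\Psi$ lies in $\HH_O$. The function $\xi$ is real and bounded in $\tau$. Simple vectors are total in $\BB$.

\begin{lemma}\label{lem:simple}
If $F\in\BB_\sigma$ and $F'\in\BB_{\sigma'}$ are simple, then $\limsup_m\|\langle F'|\TT_mF\|^{2/m}\le\Lambda$.
\end{lemma}

\begin{proof}
Constants may depend on $F$ and $F'$, but not on $m$, which we take large. Let $j=j(\sigma)$, $j'=j(\sigma')$ and $0<\eps<1/4$. Iterating \eqref{eq:step} expresses $\langle F'|\TT_mF$ as an integral over $\eta_1,\dots,\eta_{m+j'}$, subject to $\sigma_m=\sigma'$. Apart from bounded factors which come from $F$ and $F'$, its scalar weight is
\begin{equation}\label{eq:weight}
\langle\ex(\xi'),\,X_{m+j'}\cdots X_{j+1}\,\ex(\xi)\rangle .
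\end{equation}

Call a path \emph{exceptional} if $a(w)\le j$, if $a(w)>m$, or if it visits cell $m$. The number of exceptional paths is fixed. In the first two classes $a(w)$ and $b(w)$ are prescribed, and in the third class $b(w)$ is prescribed by $\sigma'$. Let $\ell_*$ be the sum of the extents of all exceptional paths. The other paths, which we call \emph{free}, are subject to only two constraints: they stay in $(j,m-1]\times\D$, and their number is $m$ plus a constant. The measure $d\eta$ factorizes over the exceptional and the free paths.

Fix the exceptional paths. Then \eqref{eq:weight} equals $\exp(-\int_0^tU_\tau\,d\tau)$, where $U_\tau$ is a real symmetric function of the positions of the free paths at time $\tau$. On $[j,m-1]$ let
\[
K_*(x)=\kappa+x-|\eta_1|-\dots-|\eta_j|-\#\{\text{free positions}\le x\}.
\]
Its end values are integers which do not depend on $m$. We estimate $U_\tau$ term by term.
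\begin{itemize}
\item The difference $K-K_*$ is bounded, and it vanishes outside a set of length $C+\ell_*$. Hence $\int K^2\ge(1-\eps/2)\int K_*^2-C_\eps(1+\ell_*)$.
\item The pairs of free particles contribute exactly $\sum v$.
\item The boundary terms $\chi_j$ and $\chi_{m+j'}$ are bounded. The other terms which involve no free particle are bounded below.
\item The interaction of a free particle with an exceptional one is at least $-C\delta^{\text{distance}}$, by \eqref{eq:vbounds}. The same holds for its interaction with $\xi$ and $\xi'$, with the distance measured to the ends. Lemma~\ref{lem:weighted} controls the sum of these terms.
\end{itemize}
Together these give
\[
U_\tau\ge U_*-C_\eps(1+\ell_*),\qquad U_*:=(1-\eps)g\int_j^{m-1}K_*^2+\sum_{\text{free pairs}}v .
\]
By Lemma~\ref{lem:holder}, the integral over the free paths has squared norm at most $e^{C_\eps(1+\ell_*)}Z_*$, where $Z_*=\Tr e^{-\beta(H^0+U_*)}$.

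Adding the boundedly many particles of $\Psi$ and of the exceptional paths costs a power of $m$, as in \eqref{eq:pair}. By \eqref{eq:gauss}, the integral of $e^{C_\eps\ell_*}$ over the exceptional paths is bounded uniformly in $m$. Thus
\begin{equation}\label{eq:Zstar}
\|\langle F'|\TT_mF\|^2\le C_\eps\,m^C\,Z_* .
\end{equation}

Let $Z_n(s)$ be the partition function with $g$ replaced by $(1-s)g$ and $v$ unchanged. Attach to each end of $[j,m-1]$ a fixed number of cells, holding a fixed number of particles. Choose these numbers so that the enlarged system is neutral and its particle excess equals $K_*$ on $[j,m-1]$. Its length $n$ is then $m$ plus a constant. Put the added particles in a fixed state of finite energy, at distance at least $1/3$ from the junctions. Use the product of this state with the Gibbs state of $H^0+U_*$ as a trial state for $Z_n(2\eps)$. By \eqref{eq:vbounds} and Lemma~\ref{lem:weighted}, the spare energy $\eps g\int K_*^2$ pays for the interaction with the added particles, up to a constant. Hence $Z_*\le C_\eps Z_n(2\eps)$.

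The function $\ln Z_n(s)$ is convex, so $Z_n(2\eps)\le Z_n^{1-4\eps}Z_n(1/2)^{4\eps}$. Section~\ref{sec:construction} applies with any positive $g$, and so $Z_n(1/2)\le C^n$. By \eqref{eq:Zstar}, the upper limit in the lemma is at most $\Lambda^{1-4\eps}C^{4\eps}$. Let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}(d)]
We already know that $r^2\ge\Lambda$. By (c), Lemma~\ref{lem:spectral} applies. Since simple vectors are total, some $P_\zeta$ has a non-zero matrix element of the form in \eqref{eq:CS} with four simple vectors. The modulus of the corresponding matrix element of $\EE^n$ is then at least $cr^{2n}$ for infinitely many $n$. By \eqref{eq:CS} and Lemma~\ref{lem:simple}, $r^2\le\Lambda$.
\end{proof}

This completes the proof of Theorem~\ref{thm:transfer}, and with it the proofs of Theorems~\ref{thm:main} and~\ref{thm:tight}.

\section{Discussion}\label{sec:discussion}

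Theorem~\ref{thm:main} shows that the picture conjectured in \cite{AJJ} for classical charges holds for electrons at every positive temperature. In particular there is no long-range magnetic, pairing or zigzag order. The following questions are not settled here.

\begin{enumerate}
\item The argument gives no explicit bound on the correlation length, and no control as $W\to\infty$. It therefore says nothing about the Wigner lattice in the plane or in space.

\item Positive temperature is essential, since it enters through \eqref{eq:gauss}. In the ground state one expects the neutral modes, such as spin waves, to produce power-law correlations.

\item Uniqueness is proved in the sense of \cite{AJJ}, for the limits of the neutral finite-volume states with a given $\theta$. We have not constructed an infinite-volume dynamics, nor classified its KMS states.

\item As in \cite{AJJ,JJ}, the broken symmetry is detected by the phase $\Phi$. We do not know whether the one-particle density is non-constant for all values of the parameters.

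\item Matter with moving charges of both signs is not covered. Inequality \eqref{eq:local} relies on the fact that crowding a cell creates a large electric field. This fails for neutral clusters, where the Pauli principle would have to enter already in the bound on a single step.
\end{enumerate}

\end{document}
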